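\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[lemma]{Example}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}

\begin{document}
\title{Integrability of the normal forms of the Fermi-Pasta-Ulam chain with alternating masses}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

MSC classes: 37J30, 37J35, 37J40, 70H07, 70K30, 70K45\\

Key words: Fermi-Pasta-Ulam, alternating masses, resonance, normal form, integrability, monodromy.

\begin{abstract}
For the periodic FPU-chain with equal masses the quartic normal form is integrable for every number $N$ of
particles (Rink, Henrici and Kappeler). We determine what remains of this if the masses alternate as
$1,m,1,m,\ldots$, for every even $N$ and every nonlinear $\alpha,\beta$-potential. For $m$ outside a countable,
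nowhere dense set, the quartic normal form is integrable if and only if $N=4$, $N=6$, or $N\equiv2\bmod4$ and
$\alpha(3\beta-2\alpha^2)=0$.

We also classify the first order resonances at rational $m$. For all $N$, the only rational masses with a
non-zero cubic normal form are $2$ and $4/3$, and they require that $8$ divides $N$. In both cases the cubic
normal form is integrable. The irrational masses at which it is non-zero for some $N$ are dense in $(1,3)$.
\end{abstract}

\section{Introduction}
The recurrence seen by Fermi et al.~\cite{FPU} is explained, at low energy and for equal masses, by the
integrability of a normal form. The survey by Verhulst \cite{V20} considers what happens when the symmetry of
the chain is broken, the first example being a chain of alternating masses. The normal form analysis reported
there covers 4 and 8 particles. For 8 particles it gives integrability on certain invariant manifolds, and it
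leaves open the integrability at the resonant masses $2$ and $4/3$. In this paper the number of particles is
arbitrary.

\subsection{Formulation}
Let $N=2n\geq4$, let $m>1$, and put $m_j=1$ for odd $j$ and $m_j=m$ for even $j$. With indices modulo $N$,
\begin{equation}\label{H}
H=\sum_{j=1}^N\Big(\frac{p_j^2}{2m_j}+V(q_{j+1}-q_j)\Big),\qquad
V(r)=\frac12r^2+\frac\alpha3r^3+\frac\beta4r^4 .
\end{equation}
Fixing the total momentum at zero leaves $N-1$ degrees of freedom (dof). Near equilibrium we scale by
$\varepsilon$ and normalise to $H_2+\varepsilon\bar H_3+\varepsilon^2\bar H_4+\ldots$ A truncation is called
\emph{integrable} if it has $N-1$ functionally independent integrals in involution that are analytic near the
equilibrium.

\begin{theorem}\label{T1}
Fix $N$ and $(\alpha,\beta)\neq(0,0)$. There is a set $E\subset(1,\infty)$ with at most finitely many
accumulation points such that, for $m\notin E$, we have $\bar H_3=0$ and:
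\begin{enumerate}
\item If $N=4$ or $6$, then $H_2+\varepsilon^2\bar H_4$ is integrable.
\item If $N\equiv2\bmod4$ and $N\geq10$, it is integrable if and only if $\alpha(3\beta-2\alpha^2)=0$.
\item If $N\equiv0\bmod4$ and $N\geq8$, it is not integrable.
\end{enumerate}
In the non-integrable cases no higher truncation of the normal form is integrable either.
\end{theorem}

The relation $3\beta=2\alpha^2$ says that $V$ agrees to fourth order with a Toda potential. For $m\notin E$ the
$\alpha$-chain ($\beta=0$) has an integrable normal form only if $N\le6$. The $\beta$-chain ($\alpha=0$) has one
only if $N=4$ or $N\equiv2\bmod4$. \emph{Apart from the listed cases, the integrability of the classical normal
form is destroyed by arbitrarily small differences between the two masses.}

\begin{theorem}\label{T2}
Let $\alpha\neq0$.
\begin{enumerate}
\item For given $N$, the masses with $\bar H_3\neq0$ form a finite set of algebraic numbers in $(1,3)$. The union
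of these sets over $N$ is dense in $(1,3)$.
\item If $m$ is rational, then $\bar H_3\neq0$ if and only if $8$ divides $N$ and $m=2$ or $m=4/3$.
\item In these two cases $H_2+\varepsilon\bar H_3$ is integrable.
\end{enumerate}
\end{theorem}

\subsection{Theoretical background}
For $m=1$, Rink \cite{R} proved integrability of the quartic normal form for odd $N$ and for $\beta$-chains.
Henrici and Kappeler \cite{HK} settled the remaining even chains. We follow these authors in using Hopf
variables. For alternating masses, Bruggeman and Verhulst proved integrability for $N=4$ in \cite{BV18} and found
the masses $2$ and $4/3$ for $N=8$ in \cite{BV19}. Large masses are studied by Van der Kallen and Verhulst
\cite{KV}.

Pezzi et al.~\cite{P} showed that three-wave resonances require $m\le3$, and Deng et al.~\cite{D} studied the
mass ratio at which a given triad resonates. Part 1 of Theorem \ref{T2} is close to these results and is
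included for completeness. The use of roots of unity for FPU resonances goes back to Beukers' appendix to
\cite{R}. Differential Galois theory was applied to resonant normal forms in 3 dof by Christov \cite{C}.

We shall use the following known results.
\begin{enumerate}
\item \emph{Kronecker's theorem.} An algebraic integer with all conjugates in $[-2,2]$ is conjugate to
$2\cos(2\pi/d)$ for some integer $d\geq1$.
\item \emph{Ziglin's lemma} \cite{Z}. Given $d$ independent analytic germs at a point, there are $d$ polynomials
in them whose lowest order homogeneous parts are independent.
\item \emph{The Morales-Ramis theorem} \cite{MR}. Suppose a holomorphic Hamiltonian system has a complete set of
meromorphic integrals in involution, independent near (not necessarily on) a non-stationary solution curve. Then
the Galois group of the variational equation along that curve has abelian identity component. So has the Zariski
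closure of the monodromy group, which is a subgroup.
\item A proper algebraic subgroup of $SO(3,\CC)\cong PSL(2,\CC)$ preserves a null line or a pair of null lines,
or is a tetrahedral, octahedral or icosahedral group; see Kovacic \cite{K}.
\end{enumerate}

\section{The first order resonances}
\subsection{The spectrum}
Put $a=1/m$, $b=1+a$ and $\kappa=b^2/a=m+2+1/m>4$. The elongations $r_j=q_{j+1}-q_j$ have sum zero and satisfy
$\ddot r=-KV'(r)$ with a symmetric matrix $K$. Group them in cells $(r_{2l},r_{2l+1})$. On waves proportional to
$e^{i\theta l}$, where $\theta\in(2\pi/n)\ZZ$, the matrix $K$ acts as
\[
K(\theta)=\begin{pmatrix}b&-1-ae^{-i\theta}\\-1-ae^{i\theta}&b\end{pmatrix}.
\]
Write $1+ae^{i\theta}=\rho e^{i\gamma}$ with $|\gamma|<\pi/2$. The eigenvectors and eigenvalues are
\[
\varphi=e^{i\theta l}(e^{-i\gamma/2},\sigma e^{i\gamma/2}),\qquad \lambda=\omega^2=b-\sigma\rho .
\]
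The sign $\sigma=1$ gives the acoustical group, from which $\theta=0$ is omitted, and $\sigma=-1$ gives the
optical group. With $x=\omega/\sqrt{2b}$, $y=x^2$ and $s=\sin^2(\theta/2)$ we have
\begin{equation}\label{disp}
s=\kappa y(1-y),\qquad \sigma\rho=b(1-2y).
\end{equation}
Label the distinct frequencies by $\nu=(\theta,\sigma)$ with $0\le\theta\le\pi$. For $0<\theta<\pi$ put
$\psi_\nu=\sqrt{\omega_\nu}(z_{\nu+}\varphi_\nu+z_{\nu-}\bar\varphi_\nu)$. For $\theta=0,\pi$ the vector
$\varphi_\nu$ is real and $\psi_\nu=\sqrt{\omega_\nu}z_\nu\varphi_\nu$. In these canonical amplitudes
\[
r=(2N)^{-1/2}\sum(\psi_\nu+\bar\psi_\nu),\qquad H_2=\sum\omega_\nu I_\nu,\qquad i\dot z=\partial H/\partial\bar z,
\]
where $I_\nu=|z_{\nu+}|^2+|z_{\nu-}|^2$ or $|z_\nu|^2$. To a pair $z=(z_+,z_-)$ we attach the Hopf vector, or
\emph{spin}, $S=S(z)$:
\[
S^+=S^x+iS^y=\bar z_+z_-,\qquad S^-=S^x-iS^y,\qquad S^z=\tfrac12(|z_+|^2-|z_-|^2).
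\]
Its length is $I/2$.

The optical and acoustical frequencies belonging to one $\theta$ satisfy
\[
\omega_o\pm\omega_a=\big(2+2a\pm4\sqrt a\sin(\theta/2)\big)^{1/2}.
\]
As functions of $\sqrt a$, these roots each have their own branch points if $\theta<\pi$ (for $\theta=0$ there is
one root only). For $\theta=\pi$ they equal $\sqrt2(1\pm\sqrt a)$. So the algebraic functions $\omega_\nu(a)$ are
linearly independent. Hence an integer relation $\sum k_\nu\omega_\nu=0$ with $0<\sum|k_\nu|\le4$ holds only for
$m$ in a finite set $E_0$ of algebraic numbers.

\subsection{Resonant triads}
A resonant monomial $z_1z_2\bar z_3$ has $x_3=x_1+x_2$. Use signed wave numbers. Its coefficient vanishes unless
$\theta_3\equiv\theta_1+\theta_2$, and it is then a non-zero multiple of
\[
\alpha(e^{-i\Gamma/2}+\sigma_1\sigma_2\sigma_3e^{i\Gamma/2}),\qquad \Gamma=\gamma_1+\gamma_2-\gamma_3 .
\]
The imaginary part of $(1+ae^{i\theta_1})(1+ae^{i\theta_2})(1+ae^{-i\theta_3})$ is
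\[
\rho_1\rho_2\rho_3\sin\Gamma=4a(1-a)\sin\frac{\theta_1}2\sin\frac{\theta_2}2\sin\frac{\theta_1+\theta_2}2 .
\]
Now $\theta_1,\theta_2\not\equiv0$, because $\theta=0$ gives the largest frequency $x=1$. So for $\alpha\ne0$ the
coefficient is non-zero if $\theta_3\not\equiv0$. If $\theta_3\equiv0$, then $x_1+x_2=1$, and $y_1,y_2$ solve the
same equation \eqref{disp}. Since $y_1+y_2<1$, they are equal. Thus $\sigma_1\sigma_2\sigma_3=-1$ and $\Gamma=0$,
and the coefficient vanishes. We call a resonant triad with $\theta_3\equiv\theta_1+\theta_2\not\equiv0$
\emph{active}. For $\alpha\neq0$ we have $\bar H_3\ne0$ exactly if there is an active triad.

For any real numbers with $x_3=x_1+x_2$, put $y_j=x_j^2$, $s_j=\kappa y_j(1-y_j)$ and
\[
\xi=\tfrac12\sum y_j,\quad v=y_1y_2y_3,\quad \Pi=\prod(1-y_j)=(1-\xi)^2-v,\quad D=\kappa\Pi-(3-4\xi).
\]
From $\sum_{j<k}y_jy_k=\xi^2$ we obtain
\begin{equation}\label{sym}
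\sum s_j=2\kappa\xi(1-\xi),\quad \sum_{j<k}s_js_k=\kappa^2\big(\xi^2(1-\xi)^2+v(3-4\xi)\big),\quad
\prod s_j=\kappa^3v\Pi .
\end{equation}
If $s_j=\sin^2(\theta_j/2)$ for $j=1,2$, it follows that
\begin{equation}\label{heron}
\prod_\pm\Big(s_3-\sin^2\frac{\theta_1\pm\theta_2}2\Big)
=\Big(\sum s_j\Big)^2-4\sum_{j<k}s_js_k+4\prod s_j=4\kappa^2vD .
\end{equation}
An active triad therefore has $D=0$ and $0<y_j<1$.

\begin{lemma}\label{range}
If $x_3=x_1+x_2$ are real, $0<y_j<1$ and $D=0$, then $\kappa<16/3$ and $2/5<\xi<3/4$.
\end{lemma}
\begin{proof}
We have $3-4\xi=\kappa\Pi>0$. The cubic with roots $x_1,x_2,-x_3$ has non-negative discriminant, so
$v\le4\xi^3/27$. This gives $\Pi\geq(3-4\xi)(3-\xi)^2/27$. Hence $4<\kappa\le27/(3-\xi)^2$, and the bounds follow.
\end{proof}

The bound $\kappa<16/3$ means $m<3$. Conversely, take $0<\theta<\pi$ and $\kappa=(3+s)^2/3$. Then $y=s/(3+s)$
solves \eqref{disp} for $\theta$, and $4y$ solves it for $2\theta$. So $(\theta,\theta,2\theta)$ is an active
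triad whenever
\begin{equation}\label{dense}
m+2+\frac1m=\frac13\Big(3+\sin^2\frac{\pi k}n\Big)^2,\qquad 0<k<n/2 .
\end{equation}
These masses are dense in $(1,3)$. This proves part 1 of Theorem \ref{T2}.

\begin{ex}
For $N=8$, $k=1$, formula \eqref{dense} gives $m=4/3$. For $N=6$, $k=1$ it gives $m=(43+5\sqrt{33})/32$. So the
list $2,\,4/3$ is not complete for general $N$ if irrational masses are allowed.
\end{ex}

\subsection{Rational masses}
Let $m$ be rational and consider an active triad. The numbers $t_j=4s_j=2-2\cos\theta_j$ are algebraic integers.
Let $e_1,e_2,e_3$ be their elementary symmetric functions. Equations \eqref{sym}, \eqref{heron} and $D=0$ give
\begin{gather}
e_1=8\kappa\xi(1-\xi),\qquad e_1^2-4e_2+e_3=0,\label{e12}\\
\xi^2(1-\xi)e_3=e_1(3-4\xi)\big(e_1(1-\xi)-8\xi(3-4\xi)\big).\label{e3}
\end{gather}
Also $e_1=9-|1+e^{i\theta_1}+e^{i\theta_3}|^2\le9$.

An automorphism of $\overline{\mathbb Q}$ fixes $\kappa$ and maps each $s_j$ into $(0,1]$. Since $\kappa>4$,
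equation \eqref{disp} shows that the conjugates of the $x_j$ are real, with squares in $(0,1)$. So Lemma
\ref{range} applies to every conjugate of the triad. All conjugates of $e_1$ therefore satisfy
\[
6<\tfrac32\kappa<e_1\le\min(2\kappa,9).
\]
By Kronecker's theorem for $e_1-8$, the possible values of $e_1$ are $7,8,9$ and $(15\pm\sqrt5)/2$. The last two
are conjugate and their ratio exceeds $4/3$, so they cannot both lie in $(\frac32\kappa,2\kappa]$.

If $e_1$ and $\xi$ are rational, then $e_3$ and $e_2$ are rational, hence integers. In that case
\begin{equation}\label{cong}
e_3\equiv-e_1^2\bmod4,\qquad 0<e_3\le(e_1/3)^3 .
\end{equation}
Three cases remain.
\begin{enumerate}
\item $e_1=7$. Here $\xi(1-\xi)=7/(8\kappa)<7/32$, so all conjugates of $\xi$ lie in $(2/3,3/4)$. Thus $1-\xi$ is
not a conjugate, and $\xi$ is rational. By \eqref{cong}, $e_3\in\{3,7,11\}$, and \eqref{e3} reads
\[
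(896-e_3)\xi^3-(1540-e_3)\xi^2+847\xi-147=0 .
\]
The numerator of $\xi$ is one of $1,3,7,21,49,147$. Its denominator divides $893=19\cdot47$, $889=7\cdot127$ or
$885=3\cdot5\cdot59$. No such fraction lies in $(2/3,3/4)$.

\item $e_1=8$. Now $\kappa\xi(1-\xi)=1$, so $\xi/(1-\xi)$ equals $m$ or $1/m$. Write this number as $f/g$ in
lowest terms; then $2/3<f/g<3$. By \eqref{cong}, $e_3=4j$ with $1\le j\le4$, and \eqref{e3} becomes
\[
16(3g-f)(f-g)^2=jf^2g .
\]
So $(f-g)^2$ divides $j$ and $g$ divides 16. The candidates for $f/g$ are $2$, $3/2$, $3/4$, $5/4$, $7/8$, $9/8$,
$15/16$, $17/16$. Only $2$ and $3/4$ give an integer $j$, in both cases $j=4$. Hence $m=2$ or $4/3$, and
$(e_1,e_2,e_3)=(8,20,16)$. The $t_j$ are $2,2,4$, so $\pi/2$ is a wave number and $8$ divides $N$.

\item $e_1=9$. All $t_j$ equal 3, so the $y_j$ solve one quadratic equation. Since $y_3>y_1,y_2$, we have
$y_1=y_2$ and $y_3=4y_1=1-y_1$. Thus $y_1=1/5$ and $\kappa=75/16$, which gives the irrational mass
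$(43+5\sqrt{33})/32$.
\end{enumerate}

\subsection{The masses $4/3$ and $2$}
Let $8$ divide $N$. We have just seen that an active triad has two wave numbers $\pm\pi/2$ and one wave number
$\pi$. The eigenvalues are $b\pm\sqrt{1+a^2}$ at $\pi/2$ and $2a,\,2$ at $\pi$. The coefficients of a triad and of
its mirror image $\theta\mapsto-\theta$ have equal modulus. Rotating the phases of the amplitudes makes both equal
to a constant $c>0$.

For $m=4/3$ the eigenvalues are $1/2,\,3$ and $3/2,\,2$. The only relation is $2\sqrt{1/2}=\sqrt2$, so
\[
\bar H_3=c\,\bar w(z_+^2+z_-^2)+{\rm c.c.},
\]
with $z$ acoustical at $\pi/2$ and $w$ optical at $\pi$. This is the $1:1:2$ resonance with rotational symmetry.
Independent commuting integrals are $|z|^2+2|w|^2$, $S^y(z)$ and $\bar H_3$.

For $m=2$ the frequencies are $(\sqrt5\pm1)/2$ and $1,\sqrt2$. The only relation is $\omega_o-\omega_a=1$. Let $w$
be acoustical at $\pi$. Let $z$ and $z'$ be the acoustical and optical pairs at $\pi/2$, with the two components
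of $z'$ interchanged. Then
\[
\bar H_3=c\,w(z_+\bar z'_++z_-\bar z'_-)+{\rm c.c.}
\]
This is invariant under the simultaneous action of $U(2)$ on $z$ and $z'$. With $L=S(z)+S(z')$, the functions
\[
|z|^2+|z'|^2,\quad |w|^2+|z'|^2,\quad L^z,\quad |L|^2,\quad \bar H_3
\]
are therefore commuting integrals. The first three are independent functions of the actions. The fourth depends on
the phases of $z,z'$, and only the fifth depends on the phase of $w$. So the five are independent.

In both cases the actions of the other modes complete the set of $N-1$ integrals. This finishes the proof of
Theorem \ref{T2}.

\section{The quartic normal form}
From now on $m\notin E_0$, so $\bar H_3=0$. We abbreviate
\[
P=3\beta-2\alpha^2,\qquad Q=2\alpha^2,\qquad R=P-Q,\qquad \HH=4N\bar H_4 .
\]

\subsection{The coefficients}
Put $\langle f,g\rangle=N^{-1}\sum\bar f_jg_j$; products of vectors are taken componentwise. Let
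$G(\Omega)=K(K-\Omega^2)^{-1}$, and let $G(0)$ be the orthogonal projection onto the vectors with sum zero. Write
$[f]_\Omega=\langle f,(\beta-QG(\Omega))f\rangle$.

Along a solution of the linear system write $r^2=\sum f_\Omega e^{i\Omega t}$. The quadratic part of the
normalising transformation is the forced response $r^{(1)}=-\alpha\sum G(\Omega)f_\Omega e^{i\Omega t}$. The
normal form $\bar H_4$ is the time average of $H_4+\frac12dH_3\cdot r^{(1)}$, which is
$\frac N4\sum[f_\Omega]_\Omega$. Using primes for quantities belonging to $\nu'$, this gives
\begin{equation}\label{avg}
\HH=\Big[\sum_\nu|\psi|^2\Big]_0+\frac12\sum_\nu[\psi^2]_{2\omega}
+2\sum_{\{\nu,\nu'\}}\big([\psi\psi']_{\omega+\omega'}+[\psi\bar\psi']_{\omega-\omega'}\big).
\end{equation}
The last sum runs over unordered pairs of distinct labels.

Let $G_a=2a/(2a-\Omega^2)$ and $G_o=2/(2-\Omega^2)$ be the eigenvalues of $G$ at wave number $\pi$. If
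$\theta+\theta'=\pi$, put $\Gamma=\gamma+\gamma'$ and
\[
g(\Omega)=\langle\bar\varphi\bar\varphi',G(\Omega)\varphi\varphi'\rangle=G_1\cos^2(\Gamma/2)-G_2\sin^2(\Gamma/2).
\]
Here $(G_1,G_2)=(G_a,G_o)$ if $\sigma=\sigma'$, and $(G_1,G_2)=(G_o,G_a)$ otherwise.

\begin{prop}\label{NF}
Up to a quadratic form in the $I_\nu$,
\begin{align*}
\HH={}&\sum_\nu A\,S^+S^-+\sum_{\{\nu,\nu'\}}C\,S^zS'^z+\sum_{\theta=\theta'}J\,(S^+S'^-+S^-S'^+)\\
&+\sum_{\theta+\theta'=\pi}\tilde J\,(S^+S'^++S^-S'^-)+\frac12\sum_{\theta=\pi/2}\tilde A\,\big((S^+)^2+(S^-)^2\big).
\end{align*}
Only labels with $0<\theta<\pi$ occur, and pairs are unordered and distinct. The coefficients are
\begin{align*}
A&=\lambda\big(R+Q\langle\varphi^2,G(2\omega)\varphi^2\rangle\big),&
\tilde A&=\lambda\big(R\cos\Gamma-Qg(2\omega)\big)\quad(\nu'=\nu),\\
J&=2\omega\omega'P,&
\tilde J&=2\omega\omega'\big(P\cos\Gamma-Qg(\omega+\omega')-Qg(\omega-\omega')\big),
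\end{align*}
\begin{equation}\label{C}
C=-8bQ\Big(1-\frac4\kappa\Big)\sin\theta\sin\theta'\,
\frac{(1-y)(1-y')(1-2y-2y')}{(1-2y)(1-2y')D_+D_-},
\end{equation}
where $D_\pm=\big(\kappa(1-y)(1-y')-2\big)\big(1-(x\pm x')^2\big)-(1-2y-2y')$.
\end{prop}

\begin{proof}
Expand \eqref{avg}. Waves with different wave numbers are orthogonal, also with respect to $G$, and this leaves
the terms listed. Terms linear in a single $S^z$ cancel because $G$ is real.

The first two sums of \eqref{avg} contribute $2\lambda(\beta-Q)$ and
$\lambda(\beta+Q\langle\varphi^2,G\varphi^2\rangle)$ to $A$. They contribute $2\lambda(\beta-Q)\cos\Gamma$ and
$\lambda(\beta\cos\Gamma-Qg)$ to $\tilde A$. Note that $3\beta-2Q=R$ and $3\beta-Q=P$.

The contributions to $\tilde J/(2\omega\omega')$ are $(\beta-Q)\cos\Gamma$ and
$\beta\cos\Gamma-Qg(\omega\pm\omega')$. If $\theta=\theta'$, then $\varphi\bar\varphi'=(1,-1)$ has eigenvalue
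$2b=\lambda+\lambda'$. So $G(\omega\pm\omega')$ acts on it as $\mp b/(\omega\omega')$. These two values cancel,
which gives $J$.

For $C$, put $W(x',\theta')=\langle\varphi\varphi',G(\omega+\omega')\varphi\varphi'\rangle$. Changing the sign of
$x'$ or $\theta'$ means replacing $\omega'$ by $-\omega'$ or $\varphi'$ by $\bar\varphi'$. Then
\[
C=-4Q\omega\omega'\big(W(x',\theta')-W(x',-\theta')-W(-x',\theta')+W(-x',-\theta')\big).
\]
Use the notation of \eqref{sym} for $(x,x',x_3=x+x')$, and put
\[
\eta=(1-2y)(1-2y'),\qquad U=y_3(1-y_3),\qquad T=\kappa^{-1}\sin^2\tfrac12(\theta+\theta').
\]
The real part of $(1+ae^{i(\theta+\theta')})(1+ae^{-i\theta})(1+ae^{-i\theta'})$ is $b^3(1-2T-2(s+s')/\kappa)$.
Inverting the matrix $K(\theta+\theta')-2by_3$, whose determinant is $4b^2(T-U)$, we find
\[
W=1+\frac{y_3\big((1-2y_3)\eta+1-2T-2(s+s')/\kappa\big)}{2\eta(T-U)}
=1-\frac{y_3}\eta+\frac{y_3\big(D-(\kappa-4)\Pi\big)}{\eta(T-U)} .
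\]
The two values of $T$ for $\pm\theta'$ differ by $\kappa^{-1}\sin\theta\sin\theta'$. By \eqref{heron}, the product
of the two values of $T-U$ is $4vD$. Hence
\[
W(x',\theta')-W(x',-\theta')=-\frac{\sin\theta\sin\theta'}{4\kappa\eta yy'}\Big(1-(\kappa-4)\frac\Pi D\Big).
\]
The values of $D$ for $\pm x'$ are $D_\pm$, and
\[
\frac{\Pi_+}{D_+}-\frac{\Pi_-}{D_-}=\frac{4xx'(1-y)(1-y')(1-2y-2y')}{D_+D_-}.
\]
With $\omega\omega'=2bxx'$ we obtain \eqref{C}.
\end{proof}

At $a=1$ the coefficients $C$, $\tilde J$ and $\tilde A$ vanish, while $A$ and $J$ reduce to those of Henrici and
Kappeler \cite{HK}. The first three measure the loss of symmetry.

\subsection{The integrable cases}
For $N=4$ there are no spins, so $\HH$ depends on the actions only. Let $n$ be odd. Then the terms with $\tilde J$
and $\tilde A$ are absent. If $P=0$, then $\HH$ again depends on the actions only.

Suppose $P\neq0$, and either $Q=0$ or $n=3$. Then spins with different $\theta$ are not coupled. Apart from the
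quadratic form in the $I_\nu$, $\HH$ is a sum of $(n-1)/2$ Hamiltonians $h_\theta$, each containing one acoustical
and one optical spin. The $n$ functions $I_\nu$, the sums $S^z_{(\theta,1)}+S^z_{(\theta,-1)}$ and the $h_\theta$
are $N-1$ commuting integrals. They are independent because $J\ne0$. This proves the positive statements of
Theorem \ref{T1}.

\subsection{Large mass $m$}
All coefficients are algebraic functions of $a$. We use the limit $a\to0$ to show that certain combinations of
them are not constant. In this limit $\gamma=O(a)$ and
\[
\lambda_a=2as+O(a^2),\qquad \lambda_o=2+2a(1-s)+O(a^2).
\]
The coefficients $A$ and $C$ are meromorphic at $a=0$.
\begin{enumerate}
\item Up to $O(a)$, the vector $\varphi^2$ is the acoustical eigenvector at $2\theta$, with eigenvalue
$8as(1-s)+O(a^2)$. So $\langle\varphi^2,G\varphi^2\rangle$ tends to $0$ for optical $\nu$ and to $1-1/s$ for
acoustical $\nu$. Hence
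\begin{equation}\label{Alim}
A_o=2R+O(a),\qquad A_a=2a(Ps-Q)+O(a^2).
\end{equation}
\item For two acoustical modes $D_\pm\sim\kappa$. For two optical modes $D_+D_-\to9$ and $(1-y)(1-y')=O(a^2)$. For
a mixed pair $D_\pm\to1$. So $C=O(a^2)$ within a group, while for acoustical $\nu$ and optical $\nu'$
\begin{equation}\label{Clim}
C=-8Qas'\sin\theta\sin\theta'+O(a^2).
\end{equation}
\item Let $\theta+\theta'=\pi$ and $\theta\neq\pi/2$, so that $s'=1-s$. The values $G_2(\omega\pm\omega')$ stay
bounded. Let $\lambda_*\in\{2a,2\}$ be the eigenvalue in $G_1$. Then
\[
G_1(\omega+\omega')+G_1(\omega-\omega')=
\frac{2\lambda_*(\lambda_*-\lambda-\lambda')}{(\lambda_*-\lambda-\lambda')^2-4\lambda\lambda'} .
\]
This tends to $0$ for two acoustical modes and to $1$ otherwise. Hence
\begin{equation}\label{Jlim}
\frac{\tilde J}{2\omega\omega'}\to P\ \ \text{for two acoustical modes},\qquad
\frac{\tilde J}{2\omega\omega'}\to R\ \ \text{otherwise}.
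\end{equation}
\end{enumerate}

\section{An obstruction to integrability}
\begin{lemma}\label{poly}
If a truncation of the normal form of degree at least 4 is integrable, then $\HH$ has $N-1$ independent polynomial
integrals in involution.
\end{lemma}
\begin{proof}
Let $F$ be an analytic integral. Then $\{H_2,F\}$ is an integral too, so its lowest order part commutes with
$H_2$. This part also lies in the image of the semisimple operator $\{H_2,\cdot\}$. Hence $\{H_2,F\}=0$. It
follows that the lowest order part of $F$ commutes with $\bar H_4$. Lowest order parts of commuting functions
commute, and Ziglin's lemma completes the proof.
\end{proof}

Under the flow of $\HH$ each $I_\nu$ is constant, and each spin obeys $\dot S=B\times S$ with
$B=\partial\HH/\partial S$. With $B^\pm=B^x\pm iB^y$ this reads
\begin{equation}\label{spin}
\dot S^\pm=\pm i(B^zS^\pm-S^zB^\pm),\qquad \dot S^z=\tfrac i2(B^+S^--B^-S^+).
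\end{equation}
The amplitudes satisfy, with a scalar $B_0$,
\begin{equation}\label{two}
i\dot\zeta=B_0\zeta+\frac12\begin{pmatrix}B^z&B^-\\B^+&-B^z\end{pmatrix}\zeta .
\end{equation}
For given $B(t)$, equation \eqref{spin} is the adjoint representation of \eqref{two}.

Now complexify, treating $z$ and $\bar z$ as independent. Fix a lattice $\mathcal L\subset\CC$ and a non-empty
discrete $\mathcal L$-invariant set $\mathcal P$, both symmetric under complex conjugation. ``Elliptic'' refers to
$\mathcal L$. Consider a real, non-stationary solution of $\HH$ with the following properties.
\begin{enumerate}
\item[(i)] It continues along all paths in $\CC\setminus\mathcal P$. Each coordinate is identically zero or has an
elliptic logarithmic derivative.
\item[(ii)] Its variational equation contains a closed subsystem \eqref{two}, possibly after multiplying the
variables by constants and by non-zero coordinates of the solution. The field $B$ is real for real $t$ and has no
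singularities outside $\mathcal P$. The component $B^z$ is elliptic. Continuation along a loop in
$(\CC\setminus\mathcal P)/\mathcal L$ multiplies $B^+$ and $B^-$ by reciprocal constants.
\item[(iii)] At each $t_0\in\mathcal P$ there is a $\tau$ such that $(t-t_0)B^z$ and $(t-t_0)^{1\mp\tau}B^\pm$ are
holomorphic, with values $b^z$ and $b^\pm$. The number
\[
\mu^2=-(b^z+i\tau)^2-b^+b^-
\]
satisfies $60\mu\notin\ZZ$.
\end{enumerate}

\begin{lemma}\label{obs}
Suppose that $\HH$ has $N-1$ independent polynomial integrals in involution. Then the linear equation \eqref{spin}
with this field $B(t)$ has a solution with $S\cdot S=1$ and $S^z$ constant. If $B$ is elliptic and $\tau=0$, the
whole vector $S$ is constant.
\end{lemma}
\begin{proof}
Let $\pi_1$ be the fundamental group of $(\CC\setminus\mathcal P)/\mathcal L$, with a real base point.
Continuation along $\chi\in\pi_1$ turns $B$ into $\mathcal R_\chi B$, where $\mathcal R_\chi$ is a complex rotation
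about the $z$-axis. Continuing a solution of \eqref{spin} along $\chi$ and applying $\mathcal R_\chi^{-1}$ gives a
solution again. This defines a representation $M$ of $\pi_1$ in $SO(3,\CC)$. Let $\mathcal G$ be the Zariski
closure of its image.

By (i), every loop in the commutator subgroup $\pi_1'$ lifts to a closed loop on the solution curve. It also has
$\mathcal R_\chi=1$. By the Morales-Ramis theorem, the closure of $M(\pi_1')$ has abelian identity component. If
$\mathcal G$ were the simple group $SO(3,\CC)$, then $M(\pi_1')$ would be dense in it as well. So $\mathcal G$ is
a proper subgroup.

Near $t_0$ substitute $S^\pm=(t-t_0)^{\pm\tau}\tilde S^\pm$. This gives a system with a simple pole and exponents
$0,\pm\mu$, which do not differ by integers. So the local element of $\mathcal G$ has eigenvalues
$1,e^{\pm2\pi i\mu}$, and its fixed vector is a solution with $S^z$ holomorphic at $t_0$. Its order exceeds 5,
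which excludes the three polyhedral groups.

Thus $\mathcal G$ preserves a null line or a pair of null lines. As $B$ is real, $\mathcal G$ is invariant under
complex conjugation. If it preserves a null line, it therefore also preserves the conjugate line, which is a
different one. In all cases $\mathcal G$ preserves a pair of null lines, and hence, up to sign, the unit vector
$S$ orthogonal to both.

Since $e^{2\pi i\mu}\neq\pm1$, this $S$ is the fixed vector of every local element. So $S^z$ is an entire
function, periodic up to sign, and therefore constant. If $B$ is elliptic and $\tau=0$, the same argument applies
to $S^x$ and $S^y$.
\end{proof}

\section{The non-integrable chains}
In each case we construct a solution for which the conclusion of Lemma \ref{obs} is false, and we show that the
algebraic function $\mu^2(a)$ is not constant. Modes that are not mentioned are zero. For every condition that we
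impose on an algebraic function of $a$, we check that it does not fail identically. The masses at which it fails
are collected in subsection \ref{exc}.

\subsection{Chain with $8k$ particles}
Excite one of the two spins with $\theta=\pi/2$. Call it $S_1$, with eigenvalue $\lambda$, and call the other one
$S_2$. The relevant terms of $\HH$ are
\[
\tfrac12\big(A_x(S_1^x)^2+A_y(S_1^y)^2\big)+J_xS_1^xS_2^x+J_yS_1^yS_2^y+CS_1^zS_2^z ,
\]
where $A_{x,y}=2(A\pm\tilde A)$ and $J_{x,y}=2(J\pm\tilde J)$. Here $\tan\gamma=a$ and
$\omega\omega'=w:=\sqrt{2a}$. Proposition \ref{NF} gives
\begin{gather*}
A_x=\frac{4\lambda}{1+a^2}\Big(R+\frac{Qa^2}{1-2\lambda}\Big),\qquad
A_y=\frac{4\lambda}{1+a^2}\Big(Ra^2+\frac{Qa}{a-2\lambda}\Big),\qquad J=2wP,\\
\tilde J=\frac{2w}{1+a^2}\Big(P(1-a^2)-\frac{2Q}{2-a}-\frac{2Qa^3}{1-2a}\Big),\qquad
C=-\frac{8Qa(1-a)^2(1+a)}{(1+a^2)(2-a)(1-2a)} .
\end{gather*}
None of $A_x$, $A_y$, $A_x-A_y$ vanishes identically. This is clear if $Q=0$. If $Q\ne0$, note that both choices
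of $\lambda$ lie on the irreducible conic $\lambda^2-2b\lambda+2a=0$. On this conic only $A_x$ has a pole at
$(a,\lambda)=(3/4,1/2)$, and only $A_y$ has one at $(4/3,2/3)$.

So $S_1$ moves as an asymmetric Euler top. Take a real solution whose components are non-zero multiples of
${\rm sn}$, ${\rm cn}$, ${\rm dn}$ in some order. Property (i) follows from \eqref{two}, since
$z_-/z_+=S^+/(\frac12I+S^z)$. Inserting a simple pole in Euler's equations shows that the squared residues of
$S_1^x,S_1^y,S_1^z$ are
\[
-\frac1{A_x(A_x-A_y)},\qquad -\frac1{A_y(A_y-A_x)},\qquad -\frac1{A_xA_y}.
\]
The variation of $z_2$ obeys \eqref{two} with the elliptic field $B=(J_xS_1^x,J_yS_1^y,CS_1^z)$. So $\tau=0$ and
\begin{equation}\label{mu8}
A_xA_y(A_x-A_y)\,\mu^2=A_y(J_x^2-C^2)-A_x(J_y^2-C^2).
\end{equation}
A constant solution of \eqref{spin} would force $B(t)$ to have a fixed direction. This is impossible if
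$J_xJ_y\neq0$. The product $J_xJ_y$ is not identically zero: it has a pole at $a=1/2$ if $Q\ne0$, and it equals
$16w^2P^2\sin^2\Gamma$ if $Q=0$.

If $Q=0$, then $J_x/A_x=J_y/A_y=2w/\lambda$ and $C=0$. Thus $\mu^2=8a/\lambda^2$, which is not constant.

Let $Q\neq0$. At $a=1/2$ the function $C$ has a simple pole, whereas $F=2\tilde J-C$ is regular with value
$\frac65(2P-Q)$. The right-hand side of \eqref{mu8} equals
\[
2C\big(A_y(F+2J)-A_x(F-2J)\big)+\text{regular terms}.
\]
At $a=1/2$ we have $\lambda=(3\pm\sqrt5)/2$ and
\[
A_x=\tfrac45\lambda(4P-2Q\mp\sqrt5\,Q),\qquad A_y=\tfrac45\lambda(P-5Q\pm8Q/\sqrt5).
\]
The factor multiplying $2C$ then has the value
\[
\frac{8\lambda}{25}\Big(32P^2-79PQ+9Q^2\pm\frac3{\sqrt5}\,Q(36P-13Q)\Big).
\]
If this vanished for both signs, we would have $P:Q=13:36$. But the first quadratic form equals $-19900$ at
$(13,36)$. So for at least one choice of the excited spin, $\mu^2$ has a pole at $a=1/2$ and is not constant.

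\subsection{The motion of two spins}\label{pair}
In the remaining cases we use two spins, of lengths $\ell_1\neq\ell_2$, with Hamiltonian
\[
A_1S_1^+S_1^-+A_2S_2^+S_2^-+C_{12}S_1^zS_2^z+J(X+Y)+d_1S_1^z+d_2S_2^z .
\]
Here $X=S_1^+S_2^-$, $Y=S_1^-S_2^+$, and $d_1,d_2$ are constants. Put
\[
\Lambda=A_1+A_2+C_{12},\qquad \delta=4J^2-\Lambda^2,
\]
and assume $J\delta\neq0$. The sum $S_1^z+S_2^z$ is conserved, and we take $S_1^z=-S_2^z=u$. Conservation of
energy and \eqref{spin} give
\[
J(X+Y)=\Phi(u):=\Lambda u^2+(d_2-d_1)u+h,\qquad \dot u=iJ(Y-X),
\]
with a constant $h$. Therefore
\begin{equation}\label{ell}
\dot u^2=4J^2(\ell_1^2-u^2)(\ell_2^2-u^2)-\Phi(u)^2 .
\end{equation}
Real solutions exist for $|h|<2|J|\ell_1\ell_2$. The quartic has simple roots for all but finitely many $h$,
because a multiple root makes $h$ a critical value of a non-constant algebraic function of $u$. Then $u$ is
elliptic, with simple poles whose residues $c$ satisfy $c^2=1/\delta$.

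Away from these poles the $S_j^\pm$, and then the amplitudes, solve linear equations with holomorphic
coefficients. Their logarithmic derivatives are rational in $u$ and $\dot u$. So (i) holds. The functions
$S_1^+S_1^-$ and $S_2^\pm/S_1^\pm$ are elliptic, and the latter are regular at the poles. From $2JY=\Phi-i\dot u$
and
\[
\frac{\dot S_1^+}{S_1^+}=i\Big(d_1-(C_{12}+2A_1)u-\frac{2JYu}{\ell_1^2-u^2}\Big)
\]
we find that, near a pole, $S_j^\pm$ is $(t-t_0)^{-1\pm\tau}$ times a holomorphic function, with
\begin{equation}\label{tau}
i\tau=c(A_1-A_2).
\end{equation}

\subsection{Chain with $4k+2$ particles, $k\geq2$}
Here $n\geq5$ is odd and we assume $PQ\neq0$. Let $S_1,S_2$ be the acoustical and optical spins at
$\theta=2\pi/n$, and $S_3,S_4$ those at $\theta'=4\pi/n$. The subspace $z_{3-}=z_{4-}=0$ is invariant. On it we
take $S_3^z=\ell_3>0$ and $S_4^z=\ell_4>0$, and we let $S_1,S_2$ move as in subsection \ref{pair}. Property (i)
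holds for the added coordinates, whose logarithmic derivatives are affine in $u$.

We have $J^2=16asP^2$, which has a simple zero at $a=0$. The function $\Lambda$ is analytic there, so $\Lambda^2$
has even order or is zero. Hence $\delta$ is not identically zero, and its order at $a=0$ is $0$ or $1$.

Linearise \eqref{spin} in $z_{3-},z_{4-}$. The vector $\zeta=(S_3^+/\sqrt{\ell_3},\,S_4^+/\sqrt{\ell_4})$ satisfies
\eqref{two} with
\[
B=\big(4J_{34}\sqrt{\ell_3\ell_4},\ 0,\ {\rm const}-C_*u\big),\qquad C_*=C_{13}-C_{14}-C_{23}+C_{24}.
\]
This field is elliptic, $\tau=0$ and $\mu^2=-C_*^2/\delta$. By \eqref{Clim},
\[
C_*=8Qa(s+s')\sin\theta\sin\theta'+O(a^2).
\]
So $\mu^2$ is not identically zero and tends to $0$ with $a$; it is not constant. Finally, $B^x$ is a non-zero
constant and $B^z$ is not constant. So $B$ has no fixed direction, and \eqref{spin} has no constant solution
$S\ne0$.

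\subsection{Chain with $8k+4$ particles, $k\geq1$}
Here $n\equiv2\bmod4$ and $n\geq6$. Put $\theta=2\pi/n$. We excite $S_1$ with label $(\theta,\sigma)$ and $S_2$
with label $(\pi-\theta,\sigma)$; the sign $\sigma$ is chosen below. Interchanging $z_{2+}$ and $z_{2-}$ brings us
to subsection \ref{pair}, with $J=\tilde J_{12}$ and $d_1=d_2=0$. It changes the sign of the coefficients $C$ that
involve $S_2$.

The variation of the mode with label $3=(\theta,-\sigma)$ obeys \eqref{two} with
\[
B^\pm=2(J_1S_1^\pm+J_2S_2^\pm),\qquad B^z=(C_{13}-C_{23})u,
\]
where $J_1=J_{13}$ and $J_2=\tilde J_{23}$. Property (ii) holds, and
\begin{equation}\label{BB}
\tfrac14B^+B^-=J_1^2(\ell_1^2-u^2)+J_2^2(\ell_2^2-u^2)+\frac{J_1J_2}J\Phi(u)=-\Xi u^2+{\rm const},
\end{equation}
with $\Xi=J_1^2+J_2^2-J_1J_2\Lambda/J$. Together with \eqref{tau} this gives
\[
\mu^2=\frac{4\Xi-(A_1-A_2+C_{13}-C_{23})^2}\delta .
\]
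As $a\to0$ the squared term in the numerator is $O(a^2)$, and $J_1=4\sqrt{as}\,(P+o(1))$. We apply
\eqref{Alim}--\eqref{Jlim} in two cases.
\begin{enumerate}
\item If $R\neq0$, take $S_1,S_2$ optical. Then $J\to4R$, $\Lambda\to4R$ and $J_2=4\sqrt{as}\,(R+o(1))$. Hence
\[
\delta\to48R^2,\qquad \Xi\sim16as(P^2-PR+R^2).
\]
So $\mu^2$ is asymptotic to a non-zero multiple of $a$.
\item If $R=0$, then $P=Q\neq0$, and we take $S_1,S_2$ acoustical. Then $J\sim2aP\sin\theta$, $\Lambda\sim-2aP$
and $J_2=o(\sqrt a)$. Hence
\[
\delta\sim4a^2P^2(4\sin^2\theta-1),\qquad \Xi\sim16asP^2 .
\]
Here $4\sin^2\theta\neq1$ because $n\neq12$. So $\mu^2$ is asymptotic to a non-zero multiple of $1/a$.
\end{enumerate}
In both cases $J\delta\Xi$ is not identically zero and $\mu^2$ is not constant. Assume $J\delta\Xi\neq0$.

We claim that $B^+B^-$ has a simple zero in $t$ for generic $(\ell_1,\ell_2,h)$. At a zero of \eqref{BB}, the
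numbers $f_j=\ell_j^2-u^2$ and $\Phi$ lie in the plane
\[
J_1^2f_1+J_2^2f_2+(J_1J_2/J)\Phi=0 .
\]
Since $\Xi\neq0$, the map from $(\ell_1^2,\ell_2^2,h)$ to $u^2$ and this point of the plane is a linear
isomorphism. By \eqref{ell}, $\dot u^2=4J^2f_1f_2-\Phi^2$. This ternary quadratic form is nondegenerate, so it
does not vanish on a whole plane. Hence generically $u\dot u\neq0$ at the zero, which proves the claim.

Now suppose that \eqref{spin} has a solution with $S\cdot S=1$ and $S^z$ constant. Then $B^+S^-=B^-S^+$, and
$S^+S^-$ is a constant $c_0$. If $c_0=0$, then $S^z=\pm1$ and one of $S^\pm$ vanishes identically. By
\eqref{spin} the corresponding $B^\pm$ vanishes identically too, contrary to $\Xi\ne0$. If $c_0\neq0$, then
$c_0B^+B^-=(B^+S^-)^2$ has zeros of even order only, contrary to the claim.

\subsection{The exceptional masses}\label{exc}
Fix $N,\alpha,\beta$ in one of the three cases above. Let $E$ consist of $E_0$, of the zeros of the finitely many
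algebraic functions that were required to be non-zero, and of the masses with $60\mu\in\ZZ$. The first two sets
are finite. The non-constant algebraic function $\mu^2$ takes each value finitely often. So the third set can
accumulate only at the finitely many points where $\mu^2$ is unbounded. For $m\notin E$, Lemmas \ref{poly} and
\ref{obs} exclude integrability. This completes the proof of Theorem \ref{T1}.

\begin{ex}
For the $\beta$-chain with $8k$ particles we may excite the optical spin at $\pi/2$. Then
\[
\mu=\frac{2\sqrt{2m}}{m+1+\sqrt{m^2+1}}<2,
\]
so $E$ is finite.
\end{ex}

We have not shown that $E$ is finite in general. We also do not decide the integrability of the cubic normal form
at the irrational resonant masses, or of the quartic normal form at $m\in E_0$.

\end{document}
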